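\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}

\title{The Calkin algebra is homogeneous at its P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the continuum hypothesis makes any two P-point pure states
of the Calkin algebra conjugate by an automorphism.
With no additional axioms, we prove that the automorphism group
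has $2^{\fc}$ orbits on the set of all pure states.
\end{abstract}

\maketitle

Write $Q$ for the Calkin algebra,
the quotient of the bounded operators $L(H)$ on $H = \ell^2(\N)$
by the compact operators $K(H)$.
Call two states of a C*-algebra \emph{conjugate}
if one is the composition of the other with an automorphism.
Kishimoto, Ozawa, and Sakai~\cite{KOS} proved that
any two pure states of a separable simple C*-algebra are conjugate.
The homogeneity problem for $Q$ asks whether the same is true of $Q$
and, if it is not, how much of their theorem survives.

Separability cannot simply be dropped from that theorem.
A factor of type~II$_1$ with separable predual
has more pure states than automorphisms,
and Farah~\cite{F1} found a nuclear counterexample.
Counting also applies to $Q$ when all its automorphisms are inner,
which is consistent with ZFC~\cite{F2}.
Under the continuum hypothesis, however, Phillips and Weaver~\cite{PW}
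showed that $Q$ has as many automorphisms as pure states,
so counting gives no information.
Their construction does not prescribe what happens to a given pure state.
The automorphisms in Farah's later proof~\cite{F2}
fix the diagonal subalgebra pointwise,
and hence fix all the states $\ph_{\cU}$ defined below.
We know of no earlier construction of an automorphism of $Q$
which takes a given pure state to a given inequivalent one.
For a survey of the area, see~\cite{FGVV}.

The commutative version of the problem,
for $\N^* = \beta\N \setminus \N$, has a classical answer in two parts.
A free ultrafilter is a P-point if any countably many of its members
almost contain a single member.
Rudin~\cite{Ru} proved, from the continuum hypothesis,
that there are $2^{\fc}$ P-points and that they form one orbit
under the homeomorphisms of~$\N^*$.
Frol\'{\i}k~\cite{Fr} proved in ZFC that $\N^*$ is not homogeneous.
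Accordingly, call a pure state $\ph$ of $Q$ a \emph{P-point}
if any countably many projections on which $\ph$ is~$1$
dominate a single such projection.
States of this kind appear in the work of Reid~\cite{Re},
and their filters of projections are studied in~\cite{FW} and~\cite{Bi}.
They include the diagonal states $\ph_{\cU}$ of all P-point ultrafilters.
Under the continuum hypothesis they also include states
which are not diagonal in any basis.
We have not found the question of their conjugacy stated in print.

We prove both parts for $Q$.
Under the continuum hypothesis the P-points form one orbit.
Indeed, they fall into $2^{\aleph_1}$ unitary equivalence classes,
and every bijection between two sets of at most $\aleph_1$ of these classes
is induced by an automorphism (Theorem~\ref{T:Main}).
In ZFC, on the other hand, there are $2^{\fc}$ orbits of pure states
(Theorem~\ref{T:ZFC}).
We also classify, under the continuum hypothesis,
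the limits of sequences of inequivalent P-points up to conjugacy
(Theorem~\ref{T:Class}).

Rudin's proof is a back-and-forth argument of length~$\aleph_1$.
An isomorphism between countable subalgebras of
$\mathcal{P}(\N)/\mathrm{Fin}$ which matches the two ultrafilters
can be extended to one more element,
and at a limit ordinal one takes the union.
Neither step works as it stands in $Q$.
The Fredholm index obstructs the extension of partial isomorphisms.
One can avoid this by using only those which are implemented by unitaries,
but a union of such maps need not be implemented by a unitary.

We get past the limit ordinals with the idea of Phillips and Weaver.
They implement the partial automorphisms by selfadjoint unitaries,
each conjugate to the earlier ones along a path in a relative commutant.
At a limit ordinal the paths are concatenated,
and the folding construction of Manuilov and Thomsen~\cite{MT}
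turns the result into a single unitary.
Lemmas~\ref{L:Limit} and~\ref{L:Balance} below are versions
of their limit step and their splitting lemma.

The new difficulty is at successor ordinals.
The two states must be matched on an algebra
which is invariant under the next unitary,
so the algebra depends on the unitary we are trying to find.
We represent both states exactly as vector states
on a Hilbert space of multiples of isometries inside~$Q$,
and we choose the unitary so that it preserves this space.
The space then computes both states on whatever algebra is generated.
The unitary comes from exchanging two orthogonal invariant subspaces,
a device familiar from~\cite{KOS}.
We also drop the requirements in~\cite{PW} that the successive unitaries commute
and that each belong to its own algebra,
since these would fix the automorphism on elements
where the states have not been matched.
The first section contains the tools, the second the transfinite construction,
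and the third the results on orbits.

Throughout, subalgebras are closed and selfadjoint,
unital subalgebras of $Q$ contain $1_Q$,
and homomorphisms preserve adjoints.
The quotient map is $\pi \colon L(H) \to Q$, and $\fc = 2^{\aleph_0}$.
Pure states are \emph{equivalent} if their GNS representations are.
We use the following standard facts about projections in~$Q$.
Every nonzero projection is the range of an isometry.
Any two projections other than $0$ and $1$ are unitarily equivalent.
A sequence of mutually orthogonal projections
lifts to such a sequence in $L(H)$.
A decreasing sequence of nonzero projections
has a nonzero projection below it.

\section{Relative commutants and excision}\label{S:Tools}

The results of this section which matter later are
Proposition~\ref{P:Lift}, which produces unitaries in relative commutants,
and Proposition~\ref{P:Support}, which supplies the spaces they act on.
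For a subalgebra $A \subset Q$, we write $G(A)$ for the set of unitaries
of $A' \cap Q$ which can be joined to $1$
by a norm continuous path of unitaries in $A' \cap Q$.
This is a normal subgroup of the unitary group of $A' \cap Q$,
and $G(B) \subset G(A)$ when $A \subset B$.

We begin with the folding theorem, in the form we need.

\begin{thm}\label{T:Fold}
Let $D \subset Q$ be a separable unital subalgebra,
and let $f \colon [1,\infty) \to D$ be bounded and continuous.
Let $N \subset C_{\mathrm{b}}([1,\infty), D)$ be the subalgebra
generated by $f$ and the constant functions.
Then there is a homomorphism $\Lambda \colon N \to Q$
which sends each constant function to its value
and annihilates the functions in $N$ which vanish at infinity.
\end{thm}

\begin{proof}
By Corollary~1.6 of~\cite{PW}, a homomorphism from $D$ to $Q$
extends to any separable subalgebra of
$C_{\mathrm{b}}([1,\infty), D) / C_0([1,\infty), D)$ containing~$D$.
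Apply this to the inclusion of $D$ and to the image of~$N$.
\end{proof}

Next is a form of Voiculescu's theorem.

\begin{thm}\label{T:Voic}
Let $C \subset Q$ be a separable unital subalgebra,
and let $\rho$ be a unital representation of $C$
on a separable Hilbert space $H_0$.
Then there is an injective homomorphism $\theta \colon L(H_0) \to Q$ such that
\[
c \, \theta(1) = \theta(1) c = \theta(\rho(c))
\]
for all $c \in C$.
\end{thm}

\begin{proof}
The representation $x \mapsto \rho(\pi(x)) \otimes 1$
of $\pi^{-1}(C)$ on $H_0 \otimes \ell^2$ annihilates $K(H)$.
By~\cite{V} (see also~\cite{Ar}), there is therefore a unitary
$U \colon H \to H \oplus (H_0 \otimes \ell^2)$ such that
$U x U^* - x \oplus (\rho(\pi(x)) \otimes 1)$
is compact for all $x \in \pi^{-1}(C)$.
Set $\theta(T) = \pi\big( U^* (0 \oplus (T \otimes 1)) U \big)$.
\end{proof}

Following Doplicher and Roberts~\cite{DR},
a \emph{Hilbert space in $Q$} is a closed linear subspace $E \subset Q$
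such that $\eta^* \xi \in \C \cdot 1$ for all $\xi, \eta \in E$.
The formula $\langle \xi, \eta \rangle \cdot 1 = \eta^* \xi$
defines an inner product which induces the given norm.
If $A$ is a unital subalgebra with $A E \subset E$,
then left multiplication is a unital representation of $A$ on~$E$.

\begin{prp}\label{P:Lift}
Let $A \subset Q$ be a separable unital subalgebra,
and let $E$ be a separable Hilbert space in $Q$ with $A E \subset E$.
Let $y \in L(E)$ be a unitary which commutes with the action of~$A$.
Then there is $g \in G(A)$ such that
$g \xi = y(\xi)$ and $g^* \xi = y^*(\xi)$ for all $\xi \in E$.
\end{prp}

\begin{proof}
Let $\rho$ be the representation of $A$ on $E$.
Write $y = \exp(iT)$ with $T \in \rho(A)'$ selfadjoint.
If $(\xi_j)$ is an orthonormal basis of $E$,
then the elements $\xi_j \xi_k^*$ are matrix units.
So there is a homomorphism $\tau \colon K(E) \to Q$
which sends the rank one operator $\langle \cdot, \eta \rangle \xi$ to $\xi \eta^*$.
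Checking on rank one operators, we find that
\[
\tau(k) \xi = k(\xi), \qquad
a \tau(k) = \tau(\rho(a) k), \qquad
\tau(k) a = \tau(k \rho(a))
\]
for $k \in K(E)$, $\xi \in E$, and $a \in A$.

Let $(e_n)_{n \geq 1}$ be an approximate identity for $K(E)$
which is quasicentral for $\rho(A)$, as in~\cite{Ar}.
Set $f(n) = \tau(e_n T e_n)$, and extend $f$ linearly on each $[n, n+1]$.
Then $f$ is bounded, continuous, and selfadjoint,
and the displayed formulas give
\[
\lim_{t \to \infty} \| f(t) a - a f(t) \| = 0
\quad \text{and} \quad
\lim_{t \to \infty} \| f(t) \xi - T(\xi) \| = 0
\]
for $a \in A$ and $\xi \in E$.
Apply Theorem~\ref{T:Fold} with $D$ generated by $A$ and $E$,
and set $h = \Lambda(f)$.
Then $h$ is a selfadjoint element of $A' \cap Q$,
and $h \xi = T(\xi)$ for all $\xi \in E$.
It follows that $h^n \xi = T^n(\xi)$ for all $n$,
so $g = \exp(ih)$ is as required.
\end{proof}

We turn to states.
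If $\ph$ is a state and $p$ is a projection with $\ph(p) = 1$,
then $\ph(x) = \ph(pxp)$ for all $x$.
In particular, whenever $pxp$ is a scalar multiple of $p$,
the scalar is $\ph(x)$.
This also gives a test for purity:
\begin{itemize}
\item[($*$)]
If for all $x \in Q$ and $\ep > 0$ there is a projection $p$
with $\ph(p) = 1$ and $\| pxp - \ph(x) p \| \leq \ep$, then $\ph$ is pure.
\end{itemize}
Indeed, if $\ph = \frac{1}{2}(\omega_1 + \omega_2)$,
then $\omega_1(p) = 1$, whence $|\omega_1(x) - \ph(x)| \leq \ep$.
Our working definition of a P-point is an exact form of this condition,
which is the excision property of~\cite{AAP}.

\begin{dfn}\label{D:P}
Let $\ph$ be a state on $Q$.
A projection $p$ \emph{excises $\ph$ on} a subalgebra $B$
if $\ph(p) = 1$ and $pbp = \ph(b) p$ for all $b \in B$.
We call $\ph$ a \emph{P-point} if for every separable subalgebra $B \subset Q$
some projection excises $\ph$ on~$B$.
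\end{dfn}

P-points are pure by~($*$),
and the composition of a P-point with an automorphism is a P-point.

\begin{rmk}\label{R:Equiv}
This agrees with the definition in the introduction.
If $\ph(p_n) = 1$ for all $n$ and $p$ excises $\ph$
on the algebra the $p_n$ generate,
then $p p_n p = p$, so $p \leq p_n$.
Conversely, let $\ph$ be pure and let $x \in Q$.
By Proposition~2.9.1 of~\cite{Dx}, we can write
$x - \ph(x) 1 = l + r^*$ with $\ph(l^* l) = \ph(r^* r) = 0$.
Since $Q$ has real rank zero,
the hereditary subalgebra generated by $l^* l + r^* r$
has an approximate identity $(e_n)$ of projections,
and $\ph(1 - e_n) = 1$.
Any projection $p$ below all the $1 - e_n$ satisfies $lp = rp = 0$,
and hence $pxp = \ph(x) p$.
Now treat a countable dense subset of $B$ simultaneously.
\end{rmk}

Let $(\delta_n)$ be the standard basis of $H$.
For $X \subset \N$, let $P_X$ be the projection onto $\ell^2(X)$.
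For a free ultrafilter $\cU$ on $\N$, define
\[
\ph_{\cU}(\pi(T)) = \lim_{n \to \cU} \langle T \delta_n, \delta_n \rangle .
\]

\begin{lem}\label{L:Diag}
Each $\ph_{\cU}$ is pure, and it is a P-point if $\cU$ is.
Under the continuum hypothesis,
the P-points of $Q$ fall into $2^{\aleph_1}$ equivalence classes.
\end{lem}

\begin{proof}
The paving theorem~\cite{MSS} says that
if $T \in L(H)$ has zero diagonal and $\ep > 0$,
then $\N$ has a finite partition into sets $X$ with $\| P_X T P_X \| \leq \ep$.
Apply this to the off-diagonal part of an arbitrary operator~$T$.
It follows that for each $\ep > 0$ there is $X \in \cU$ with
\[
\| P_X T P_X - \ph_{\cU}(\pi(T)) P_X \| \leq \ep .
\]
So $\ph_{\cU}$ is pure by~($*$).
Suppose that $\cU$ is a P-point and $B$ is separable.
Choose such sets for all rational $\ep > 0$
and for lifts $T$ of a countable dense subset of~$B$.
Some $Y \in \cU$ is almost contained in all of them,
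and $\pi(P_Y)$ excises $\ph_{\cU}$ on~$B$.

Under the continuum hypothesis there are $2^{\aleph_1}$
P-point ultrafilters~\cite{Ru}, and they give distinct states.
Equivalent pure states of $Q$ are conjugate by a unitary of $Q$
(Corollary~2.8.6 of~\cite{Dx}),
so each class has at most $\aleph_1$ members.
There are only $2^{\aleph_1}$ states in all.
\end{proof}

\begin{lem}\label{L:Realize}
Let $A \subset Q$ be a separable unital subalgebra,
and let $\omega$ be a state on~$A$.
\begin{enumerate}
\item\label{R:1}
There is a projection $q \neq 0, 1$ in $Q$
with $qaq = \omega(a) q$ for all $a \in A$.
\item\label{R:2}
Every P-point is equivalent to a P-point which extends~$\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem~\ref{T:Voic} to the direct sum
of two copies of the GNS representation of~$\omega$.
Let $q$ be the image under $\theta$ of the rank one projection
onto the cyclic vector of the first copy.
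This proves~(\ref{R:1}).

For~(\ref{R:2}), let $\ph$ be a P-point,
and let $p$ excise $\ph$ on some algebra containing a nonscalar element.
Then $p \neq 0, 1$, so there is a unitary $w$ with $w p w^* = q$.
For $a \in A$ we have
$p w^* a w p = w^* qaq w = \omega(a) p$,
and therefore $\ph(w^* a w) = \omega(a)$.
\end{proof}

\begin{prp}\label{P:Support}
Let $B \subset Q$ be a separable unital subalgebra,
and let $(\ph_j)_{j \in J}$ be a countable family
of mutually inequivalent P-points.
Then there are isometries $\xi_j \in Q$ such that,
for all $b \in B$ and all distinct $j, k \in J$,
\[
\ph_j(\xi_j \xi_j^*) = 1, \qquad
\xi_j^* b \xi_j = \ph_j(b) \cdot 1, \qquad
\xi_j^* b \xi_k = 0 .
\]
\end{prp}

\begin{proof}
Let $\sigma_j$ be the GNS representation of $\ph_j$,
with cyclic vector $\Omega_j$.
Let $S \subset B$ be countable and dense.
Fix $b \in S$ and $j \neq k$.
Kadison's transitivity theorem for inequivalent irreducible representations
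(Theorem~2.8.3 of~\cite{Dx}) gives a selfadjoint $a = a_{b,j,k} \in Q$ with
\[
\sigma_j(a) \sigma_j(b^*) \Omega_j = \sigma_j(b^*) \Omega_j
\quad \text{and} \quad
\sigma_k(a) \Omega_k = 0 .
\]
Thus $c = b - ba$ satisfies $\ph_j(c c^*) = 0$, and $\ph_k(a^2) = 0$.

For each $j$, let $p_j$ excise $\ph_j$
on the separable algebra generated by $B$ and all these elements~$a$.
With $b$, $j$, $k$, $a$, and $c$ as above,
we get $p_j c = 0$ and $a p_k = 0$.
Hence $p_j b p_k = p_j b a p_k = 0$.
By density, $p_j B p_k = \{0\}$.
Now take $\xi_j$ to be any isometry with $\xi_j \xi_j^* = p_j$.
\end{proof}

\section{Automorphisms which exchange P-points}\label{S:Main}

We first describe the approximations from which the automorphism is built.
Three lemmas then show how to extend them,
and the main theorem follows by transfinite induction.

\begin{dfn}\label{D:Pair}
A \emph{balanced pair} $(A, u)$ consists of
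a separable unital subalgebra $A \subset Q$
and a selfadjoint unitary $u \in Q$ such that $uAu = A$ and
\[
\| a + bu \| = \| a - bu \|
\]
for all $a, b \in A$.
For balanced pairs, we write $(A, u) \prec (B, v)$
if $A \cup \{u\} \subset B$ and $v = g^* u g$ for some $g \in G(A)$.
\end{dfn}

\begin{lem}\label{L:Basic}
Let $(A, u)$ be a balanced pair.
\begin{enumerate}
\item\label{B:1}
The set $A + Au$ is a subalgebra of $Q$,
and $\delta(a + bu) = a - bu$ defines an automorphism of it.
For every state $\omega$ on $A$,
the formula $a + bu \mapsto \omega(a)$ defines a state on $A + Au$.
\item\label{B:2}
If $g \in A' \cap Q$ is unitary and $v = g^* u g$,
then $(A, v)$ is a balanced pair, and $vav = uau$ for all $a \in A$.
\end{enumerate}
Moreover, the relation $\prec$ is transitive.
\end{lem}

\begin{proof}
Since $uAu = A$, the set $A + Au$ is closed under products and adjoints.
The norm condition makes $\delta$ well defined and isometric,
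and it visibly preserves products and adjoints.
The map $\frac{1}{2}(\id + \delta)$ is unital, positive, and contractive,
and it sends $a + bu$ to~$a$.
This shows that $A + Au$ is closed, and gives the assertion about states.

Part~(\ref{B:2}) holds because $g$ commutes with $a$ and with $uau$,
and because $a \pm bv = g^* (a \pm bu) g$.
Transitivity holds because $G(B) \subset G(A)$ when $A \subset B$.
\end{proof}

The next lemma is the limit step of~\cite{PW}.
We conjugate the connecting paths only after folding,
so we need no bound on their lengths.

\begin{lem}\label{L:Limit}
Let $(A_1, u_1) \prec (A_2, u_2) \prec \cdots$ be balanced pairs,
and let $M$ be the closure of $\bigcup_n A_n$.
Then there is $u$ such that $(M, u)$ is a balanced pair
and $(A_n, u_n) \prec (M, u)$ for all~$n$.
\end{lem}

\begin{proof}
Write $u_{n+1} = g_n^* u_n g_n$ with $g_n \in G(A_n)$.
Choose a continuous path $s \mapsto w_n(s)$ of unitaries in $A_n' \cap Q$,
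for $s \in [0,1]$, with $w_n(0) = 1$ and $w_n(1) = g_n$.
Define a continuous function $f$ on $[1, \infty)$ by
\[
f(n + s) = g_1 g_2 \cdots g_{n-1} w_n(s) .
\]
Then $f(n)^* u_1 f(n) = u_n$,
and $f(n)^* f(t)$ commutes with $A_n$ for all $t \geq n$.

Apply Theorem~\ref{T:Fold} with $D$ generated by $M$ and the range of~$f$.
The element $z = \Lambda(f)$ is unitary,
and $z_n = f(n)^* z$ commutes with~$A_n$.
Set $u = z^* u_1 z$, so that $u = z_n^* u_n z_n$ for every~$n$.

Fix $n$, and set $k = z_{n+1}^* g_n z_{n+1}$.
Since $z_{n+1}$ commutes with $A_n$, we have $k \in G(A_n)$.
Since $u_n \in A_{n+1}$, the unitary $z_{n+1}$ also commutes with $u_n$.
Therefore
\[
k^* u_n k = z_{n+1}^* g_n^* u_n g_n z_{n+1}
= z_{n+1}^* u_{n+1} z_{n+1} = u .
\]
By Lemma~\ref{L:Basic}(\ref{B:2}), $(A_n, u)$ is balanced for every $n$.
So $(M, u)$ is balanced by continuity.
Finally, $u_n \in M$, and $k$ witnesses $(A_n, u_n) \prec (M, u)$.
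\end{proof}

When the algebra is enlarged, the norm condition may be lost.
It can be restored without changing the automorphism.

\begin{lem}\label{L:Balance}
Let $(A, u)$ be a balanced pair,
and let $B$ be a separable subalgebra with $A \subset B$ and $uBu = B$.
Then there is $g \in G(A)$ such that, with $v = g^* u g$,
the pair $(B, v)$ is balanced and $vbv = ubu$ for all $b \in B$.
\end{lem}

\begin{proof}
Let $C$ be generated by $B$ and $u$,
let $\widehat{A} = A + Au$,
and let $\delta$ be as in Lemma~\ref{L:Basic}(\ref{B:1}).
All representations in this proof are unital and act on separable spaces.
Choose a faithful representation $\kappa$ of~$C$.
Choose a representation $\kappa'$ of $C$
whose restriction to $\widehat{A}$ contains $\kappa \circ \delta$.
(Decompose $\kappa \circ \delta$ into cyclic representations,
and extend the corresponding states to~$C$.)
Let $\lambda$ be the direct sum of countably infinitely many copies
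of $\kappa \oplus \kappa'$.
Set $\rho = \kappa \oplus \lambda$, acting on $H_0$,
and let $p_0$ be the projection onto the first summand.

As representations of $\widehat{A}$,
both $\kappa \oplus \lambda$ and $(\kappa \circ \delta) \oplus \lambda$
are equivalent to~$\lambda$.
They agree on $A$, and the second sends $u$ to $\rho(u)(1 - 2p_0)$.
So there is a unitary $y \in \rho(A)'$ with
\[
y^* \rho(u) y = \rho(u) (1 - 2 p_0) .
\]
Write $y = \exp(iT)$ with $T \in \rho(A)'$ selfadjoint.

Let $\theta$ be as in Theorem~\ref{T:Voic} for $C$ and $\rho$.
Then $\theta(T)$ commutes with $A$, and $p = \theta(p_0)$ commutes with~$C$.
Thus
\[
g = \exp(i \theta(T)) = \theta(y) + 1 - \theta(1)
\]
belongs to $G(A)$, and
\[
v = g^* u g = \theta(y^* \rho(u) y) + (1 - \theta(1)) u = u (1 - 2p) .
\]
In particular, $vbv = ubu$ for $b \in B$.
The homomorphisms $c \mapsto cp$ and $c \mapsto c(1 - p)$ are injective on $C$,
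because $\kappa$ and $\lambda$ are faithful and $\theta$ is injective.
Hence, for $a, b \in B$,
\[
\| a + bv \| = \max \big( \| a + bu \|, \, \| a - bu \| \big) .
\]
The right side is unchanged when $b$ is replaced by $-b$.
\end{proof}

We say that a balanced pair $(A, u)$ \emph{matches} $\ph$ with $\psi$
if $\ph(uau) = \psi(a)$ for all $a \in A$.

\begin{lem}\label{L:Succ}
Assume the continuum hypothesis.
Let $I$ be countable, and let $\ph_i$ and $\psi_i$, for $i \in I$,
be P-points, no two of which are equivalent.
Let $(A, u)$ be a balanced pair which matches $\ph_i$ with $\psi_i$ for all $i$,
and let $x \in Q$.
Then there is a balanced pair $(B, v)$,
with $(A, u) \prec (B, v)$ and $x \in B$,
which matches $\ph_i$ with $\psi_i$ for all~$i$.
\end{lem}

\begin{proof}
By Lemmas \ref{L:Diag}, \ref{L:Realize}(\ref{R:2}),
and~\ref{L:Basic}(\ref{B:1}), there are P-points $\chi_i$,
equivalent neither to each other nor to any $\ph_j$ or $\psi_j$, such that
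\[
\chi_i(a + bu) = \ph_i(a)
\]
for $a, b \in A$.
Let $B_0$ be generated by $A$, $u$, and $x$.
Apply Proposition~\ref{P:Support} to $B_0$
and to all the states $\ph_i$, $\psi_i$, and $\chi_i$ together,
and call the resulting isometries $\xi_i$, $\eta_i$, and $\zeta_i$ respectively.
The closed linear span $E$ of all the sets
$B_0 \xi_i$, $B_0 \eta_i$, and $B_0 \zeta_i$
is a separable Hilbert space in $Q$,
in which these sets are mutually orthogonal.
Clearly $B_0 E \subset E$.

Let $E_1$ be the closed span of all $A \xi_i$ and $A \eta_i$,
and let $E_2$ be the closed span of all $A \zeta_i$ and $A u \zeta_i$.
These are orthogonal $A$-invariant subspaces of~$E$.
For $a \in A$, we have
\begin{align*}
\langle a \zeta_i, \zeta_i \rangle
 &= \ph_i(a) = \langle a \xi_i, \xi_i \rangle, \\
\langle a u \zeta_i, u \zeta_i \rangle
 &= \ph_i(uau) = \psi_i(a) = \langle a \eta_i, \eta_i \rangle, \\
\langle a u \zeta_i, \zeta_i \rangle
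 &= \chi_i(au) = 0 = \langle a \eta_i, \xi_i \rangle .
\end{align*}
The corresponding inner products with different indices are all zero.
So there is a unitary $R \colon E_1 \to E_2$,
intertwining the actions of $A$,
with $R(\xi_i) = \zeta_i$ and $R(\eta_i) = u \zeta_i$.
Let $y \in L(E)$ be $R$ on $E_1$, $R^{-1}$ on $E_2$,
and the identity on the orthogonal complement of $E_1 \oplus E_2$.
This is a selfadjoint unitary commuting with the action of~$A$.

Proposition~\ref{P:Lift} gives $g \in G(A)$
such that both $g$ and $g^*$ act on $E$ as~$y$.
Set $v_0 = g^* u g$.
Then $v_0 E \subset E$, and
\[
v_0 \xi_i = g^* u \zeta_i = \eta_i .
\]
Let $B$ be generated by $B_0$ and $v_0 B_0 v_0$.
Then $B$ is separable, $v_0 B v_0 = B$, and $B E \subset E$.

For $b \in B$, the element $\xi_i^* b \xi_i$ is therefore a scalar.
Since $\ph_i(\xi_i \xi_i^*) = 1$, this scalar is $\ph_i(b)$.
In the same way, $\eta_i^* b \eta_i = \psi_i(b) \cdot 1$.
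Consequently
\[
\ph_i(v_0 b v_0) \cdot 1 = \xi_i^* v_0 b v_0 \xi_i
= \eta_i^* b \eta_i = \psi_i(b) \cdot 1
\]
for all $b \in B$.

The pair $(A, v_0)$ is balanced by Lemma~\ref{L:Basic}(\ref{B:2}).
Apply Lemma~\ref{L:Balance} to it and to~$B$.
We obtain a balanced pair $(B, v)$ with $vbv = v_0 b v_0$ for $b \in B$,
in which $v$ is conjugate to $v_0$, and hence to $u$, by an element of $G(A)$.
Since $A \cup \{u, x\} \subset B$, this pair has all the required properties.
\end{proof}

\begin{thm}\label{T:Main}
Assume the continuum hypothesis.
Then any two P-points of $Q$ are conjugate.

More precisely, let $I$ have cardinality at most $\aleph_1$,
and let each of $(\ph_i)_{i \in I}$ and $(\psi_i)_{i \in I}$
be a family of mutually inequivalent P-points.
Let $A \subset Q$ be a separable unital subalgebra,
and let $I_0 \subset I$ be a countable set
such that $\ph_i |_A = \psi_i |_A$ for $i \in I_0$.
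Then there is an automorphism $\Phi$ of $Q$ such that:
\begin{enumerate}
\item\label{M:1}
$\ph_i \circ \Phi = \psi_i$ for all $i \in I_0$.
\item\label{M:2}
$\ph_i \circ \Phi$ is equivalent to $\psi_i$ for all $i \in I$.
\item\label{M:3}
$\Phi(a) = a$ for all $a \in A$.
\item\label{M:4}
On each separable subalgebra, $\Phi$ is implemented by a unitary of~$Q$.
\end{enumerate}
If no $\ph_i$ is equivalent to any $\psi_j$,
then we can also arrange that $\Phi \circ \Phi = \id_Q$.
\end{thm}

\begin{proof}
The first assertion is the case $A = \C$, with $I = I_0$ a single point.

Suppose first that no $\ph_i$ is equivalent to any $\psi_j$.
Enumerate $Q$ as $(x_\alpha)_{\alpha < \aleph_1}$,
identify $I \setminus I_0$ with a set $J$ of countable ordinals,
and set $I_\alpha = I_0 \cup \{ i \in J \colon i < \alpha \}$.
We construct balanced pairs $(A_\alpha, u_\alpha)$, for $\alpha < \aleph_1$.
Along the way, each $\psi_i$ with $i \in J$
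will be replaced once by an equivalent state,
which does not affect conclusion~(\ref{M:2}).
We require:
\begin{enumerate}
\item[(a)]
$(A_\gamma, u_\gamma) \prec (A_\alpha, u_\alpha)$ whenever $\gamma < \alpha$.
\item[(b)]
$x_\gamma \in A_\alpha$ whenever $\gamma < \alpha$.
\item[(c)]
$(A_\alpha, u_\alpha)$ matches $\ph_i$ with $\psi_i$ for all $i \in I_\alpha$.
\end{enumerate}

For $\alpha = 0$, apply Theorem~\ref{T:Voic}
to two copies of a faithful representation of~$A$.
This gives a projection $p \in A' \cap Q$ such that
$a \mapsto ap$ and $a \mapsto a(1-p)$ are both injective on~$A$.
Set $A_0 = A$ and $u_0 = 1 - 2p$.
Then $\| a + b u_0 \| = \max(\| a + b \|, \| a - b \|)$ for $a, b \in A$,
so the pair is balanced.
Condition~(c) holds because $u_0$ commutes with~$A$.

Suppose that $(A_\alpha, u_\alpha)$ has been found.
If $\alpha \in J$, use Lemma~\ref{L:Realize}(\ref{R:2})
to replace $\psi_\alpha$ by an equivalent P-point
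which extends the state $a \mapsto \ph_\alpha(u_\alpha a u_\alpha)$ of~$A_\alpha$.
Now $(A_\alpha, u_\alpha)$ matches $\ph_i$ with $\psi_i$
for every $i$ in the countable set $I_{\alpha + 1}$.
Lemma~\ref{L:Succ}, with $x = x_\alpha$, provides $(A_{\alpha+1}, u_{\alpha+1})$.

If $\alpha$ is a limit ordinal, apply Lemma~\ref{L:Limit}
along a strictly increasing sequence of ordinals with supremum~$\alpha$.
Condition~(a) follows by transitivity, and (b) is clear.
Let $i \in I_\alpha$.
Then $i \in I_\gamma$ for all large enough $\gamma < \alpha$.
For such $\gamma$ and for $a \in A_\gamma$,
Lemma~\ref{L:Basic}(\ref{B:2}) gives
\[
\ph_i(u_\alpha a u_\alpha) = \ph_i(u_\gamma a u_\gamma) = \psi_i(a) .
\]
These elements $a$ are dense in $A_\alpha$, so (c) holds.
This completes the induction.

By (b), the algebras $A_\alpha$ cover~$Q$.
By (a) and Lemma~\ref{L:Basic}(\ref{B:2}),
there is a well defined homomorphism $\Phi \colon Q \to Q$
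with $\Phi(a) = u_\alpha a u_\alpha$ for $a \in A_\alpha$.
Since $u_\alpha A_\alpha u_\alpha = A_\alpha$ and $u_\alpha^2 = 1$,
we have $\Phi \circ \Phi = \id_Q$.
So $\Phi$ is an automorphism.
Condition~(c) gives (\ref{M:1}) and~(\ref{M:2}),
and the choice of $u_0$ gives~(\ref{M:3}).
Every separable subalgebra lies in some $A_\alpha$, which gives~(\ref{M:4}).

In the general case, use Lemmas \ref{L:Diag} and~\ref{L:Realize}(\ref{R:2})
to choose mutually inequivalent P-points $\chi_i$, for $i \in I$,
none equivalent to any $\ph_j$ or $\psi_j$,
with $\chi_i |_A = \ph_i |_A$.
The case already proved gives an automorphism $\Phi_1$
for the families $(\ph_i)$ and $(\chi_i)$,
and an automorphism $\Phi_2$ for $(\chi_i)$ and $(\psi_i)$.
Take $\Phi = \Phi_1 \circ \Phi_2$.
\end{proof}

\begin{rmk}\label{R:Sharp}
The set $I_0$ cannot be allowed to be uncountable, even when $A = \C$.
Enumerate the projections other than $1$ as $(q_i)_{i < \aleph_1}$,
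and fix a projection $p \neq 0, 1$.
By Lemma~\ref{L:Realize}(\ref{R:2}), we can choose the two families
so that $\ph_i(p) = 1$ and $\psi_i(q_i) = 0$ for all~$i$.
If $\ph_i \circ \Phi = \psi_i$ for all $i$,
then $\Phi^{-1}(p)$ is none of the $q_i$, which is absurd.
Nor can $I$ be allowed to have cardinality $2^{\aleph_1}$,
since the set of equivalence classes of P-points
has more permutations than $Q$ has automorphisms.
\end{rmk}

\section{Orbits of pure states}\label{S:Orbits}

We now show that homogeneity does not extend to all pure states,
and identify some further orbits.
Both theorems use the following observation.
Let $(p_n)$ be a sequence of mutually orthogonal projections in $Q$,
and let $S \subset \N$.
By lifting the sequence and summing over $S$,
we get a projection $p_S$ with
$p_S p_n = p_n$ for $n \in S$ and $p_S p_n = 0$ for $n \notin S$.
Limits of states are taken in the weak* topology.

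The first theorem needs no set-theoretic hypothesis.
Its proof adapts Frol\'{\i}k's counting argument~\cite{Fr}.

\begin{thm}\label{T:ZFC}
There are $2^{\fc}$ conjugacy classes of pure states on~$Q$.
\end{thm}

\begin{proof}
For a pure state $\ph$, let $T(\ph)$ be the set of free ultrafilters $\cU$ on $\N$
for which there are mutually orthogonal projections $p_n$
and states $\ph_n$ with $\ph_n(p_n) = 1$ and $\ph = \lim_{n \to \cU} \ph_n$.
This set depends only on the conjugacy class of~$\ph$.
In the situation just described,
$S \in \cU$ if and only if $\ph(p_S) = 1$.
So $\cU$ is determined by $\ph$ and the sequence $(p_n)$.
There are only $\fc$ such sequences,
whence $T(\ph)$ has at most $\fc$ elements.

Every free ultrafilter $\cU$ belongs to some $T(\ph)$.
To see this, partition $\N$ into infinite sets $X_n$,
choose free ultrafilters $\cV_n$ with $X_n \in \cV_n$, and set
\[
\cW = \big\{ X \subset \N \colon \{ n \colon X \in \cV_n \} \in \cU \big\} .
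\]
The state $\ph_{\cW}$ is pure by Lemma~\ref{L:Diag}.
It equals $\lim_{n \to \cU} \ph_{\cV_n}$,
and $\ph_{\cV_n}(\pi(P_{X_n})) = 1$.
Thus $\cU \in T(\ph_{\cW})$.

Since there are $2^{\fc}$ free ultrafilters,
there are at least $2^{\fc}$ conjugacy classes.
There are no more, because $Q$ has cardinality~$\fc$.
\end{proof}

\begin{thm}\label{T:Class}
Assume the continuum hypothesis.
Let each of $(\ph_n)_{n \geq 1}$ and $(\psi_n)_{n \geq 1}$
be a sequence of mutually inequivalent P-points,
and let $\cU$ and $\cW$ be free ultrafilters.
Then $\ph = \lim_{n \to \cU} \ph_n$ and $\psi = \lim_{n \to \cW} \psi_n$
are pure states.
They are conjugate if and only if
some permutation of the indices carries $\cU$ to~$\cW$.
\end{thm}

\begin{proof}
We verify ($*$) for $\ph$.
Let $x = \pi(T)$ and let $\ep > 0$.
Apply Proposition~\ref{P:Support} to the unital algebra generated by $x$,
and lift the range projections of the isometries
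to mutually orthogonal projections $R_n \in L(H)$.
Each operator
\[
k_{m,n} = R_m (T - \ph_n(x) 1) R_n
\]
is compact.
Replace each $R_n$ in turn by a subprojection of finite codimension,
chosen to make $k_{m,n}$ and $k_{n,m}$ small for $m \leq n$.
In this way we arrange that $\| k_{m,n} \| \leq 2^{-m-n} \ep$ for all $m$ and~$n$.
The set $S = \{ n \colon |\ph_n(x) - \ph(x)| \leq \ep \}$ is in $\cU$.
So $p = \pi\big( \sum_{n \in S} R_n \big)$ satisfies
$\ph(p) = 1$ and $\| pxp - \ph(x) p \| \leq 2 \ep$.
Thus $\ph$ is pure, and likewise so is~$\psi$.

If a permutation $\sigma$ carries $\cU$ to $\cW$,
then $\psi = \lim_{n \to \cU} \psi_{\sigma(n)}$.
Theorem~\ref{T:Main} gives $\Phi$ with
$\ph_n \circ \Phi = \psi_{\sigma(n)}$ for all $n$,
and then $\ph \circ \Phi = \psi$.

Conversely, suppose that $\ph \circ \Phi = \psi$.
Replacing each $\ph_n$ by $\ph_n \circ \Phi$, we may assume that $\ph = \psi$.
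Define an injective partial function $f$
by setting $f(n) = m$ when $\ph_n$ is equivalent to~$\psi_m$.
We claim that $f(S \cap \dom(f)) \in \cW$ for every $S \in \cU$.
If not, then the complement $S'$ of this set is in~$\cW$.
The states $\ph_n$ for $n \in S$ and $\psi_m$ for $m \in S'$
are mutually inequivalent.
By Proposition~\ref{P:Support} with $B = \C$
and the observation at the start of this section,
there is a projection $p$ with $\ph_n(p) = 1$ for $n \in S$
and $\psi_m(p) = 0$ for $m \in S'$.
Then $\ph(p) = 1$ and $\psi(p) = 0$, a contradiction.

The claim implies that $\dom(f) \in \cU$.
Split $\dom(f)$ into two infinite sets,
and let $S$ be the one which is in~$\cU$.
Then $f|_S$ extends to a permutation,
and by the claim this permutation carries $\cU$ to~$\cW$.
\end{proof}

Anderson conjectured that every pure state of $Q$
has the form $\ph_{\cU}$ for some orthonormal basis.
Akemann and Weaver~\cite{AW} refuted this using the continuum hypothesis,
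and Koszmider~\cite{Ko} refuted it in ZFC.
For P-points, the conjecture becomes true once automorphisms are allowed.
The tower of projections in the following proof
is the one used by Farah and Weaver to construct such counterexamples;
see~\cite{FW}.

\begin{cor}\label{C:Diag}
Assume the continuum hypothesis, and fix a P-point ultrafilter~$\cU$.
Then the P-points of $Q$ are exactly the states $\ph_{\cU} \circ \Phi$,
where $\Phi$ is an automorphism.
Some of them are not diagonal with respect to any orthonormal basis.
Hence some automorphism carries $\pi(\ell^\infty)$ to a subalgebra
which is not the image of the diagonal operators for any orthonormal basis.
\end{cor}

\begin{proof}
The first statement follows from Lemma~\ref{L:Diag} and Theorem~\ref{T:Main}.

For the second, we claim that for any nonzero projection $p \in Q$
and any orthonormal basis, there are a nonzero projection $q \leq p$
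and a diagonal projection $P$ with $q \pi(P) q = \frac{1}{2} q$.
Choose an orthonormal sequence in the range of a projection lifting~$p$.
It tends weakly to zero.
So some subsequence is at summable distance from a sequence of unit vectors $\mu_n$
supported on disjoint finite subsets $F_n$ of the basis.
Let $q$ be the image of the projection onto
the closed span of the vectors $\mu_{2n} + \mu_{2n+1}$,
and let $P$ be the projection onto the closed span of $\bigcup_n F_{2n}$.
This proves the claim.

Now enumerate $Q$ as $(x_\alpha)_{\alpha < \aleph_1}$,
and enumerate the orthonormal bases in the same order type.
We choose decreasing nonzero projections $q_\alpha$ by induction.
At stage $\alpha$, take a nonzero projection below all the earlier ones.
Shrink it by the claim, applied to the basis with index~$\alpha$,
and call the diagonal projection $P_\alpha$.
Shrink it again by Lemma~\ref{L:Realize}(\ref{R:1}),
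applied in the corner it defines, which is isomorphic to~$Q$.
We obtain $q_\alpha$ with
$q_\alpha \pi(P_\alpha) q_\alpha = \frac{1}{2} q_\alpha$
and $q_\alpha x_\alpha q_\alpha \in \C q_\alpha$.

For each $x \in Q$ there is then a unique scalar $\ph(x)$
with $q_\alpha x q_\alpha = \ph(x) q_\alpha$ for all large~$\alpha$.
This defines a state with $\ph(q_\alpha) = 1$ for all $\alpha$.
It is a P-point, because countable sets of countable ordinals are bounded.
Since $\ph(\pi(P_\alpha)) = \frac{1}{2}$,
it is not multiplicative on the diagonal algebra of any basis.
However, if $\ph = \ph_{\cU} \circ \Phi$,
then $\ph$ is multiplicative on $\Phi^{-1}(\pi(\ell^\infty))$.
This proves the last two statements.
\end{proof}

\begin{rmk}\label{R:Final}
Some hypothesis beyond ZFC is needed in Theorem~\ref{T:Main}.
The proper forcing axiom implies that there are $2^{\fc}$ P-point ultrafilters,
and also that every automorphism of $Q$ is inner~\cite{F2}.
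The P-points of $Q$ then fall into $2^{\fc}$ conjugacy classes.
So the conjugacy of all P-points is independent of ZFC.

We have not classified all pure states under the continuum hypothesis.
In particular, we do not know an intrinsic description
of those which are conjugate to some~$\ph_{\cU}$
when $\cU$ ranges over all free ultrafilters.
\end{rmk}

\end{document}
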